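# Isotonic Prediction in Random Order: The Heavy-γ Conjecture and Partial Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

Isotonic regression is often used to predict labels that it has not seen. We study this task for arbitrary labeled items that arrive in random order. Kotłowski, Koolen and Malek (2017) showed that the usual isotonic predictors miss the optimal leave-one-out rate $n^{-2/3}$. They conjectured that their Heavy-γ rule attains it up to logarithms, and they asked for an optimal algorithm that extends to partial orders.

We resolve both questions, treating all convex objectives at once as in the analysis of the Isotonic Mechanism for peer review. We prove the conjecture and show that the exact rate of Heavy-γ is $n^{-2/3}\log^{3/2}n$ for $0<\gamma<1$. We then show that one isotonic regression on randomized labels has leave-one-out excess loss within a universal constant of the minimax value on every finite partial order. Over $T$ rounds on an order of width $w$, its regret is $O(w^{2/3}T^{1/3})$, which is optimal.

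## 1 Introduction

Isotonic regression is a standard way to turn classifier scores into probabilities [19]. It needs no tuning, and it remains efficiently computable when the items are only partially ordered, as happens when each item carries several scores [13]. Given labels $y_i\in[0,1]$ on a partially ordered set $P$, it returns

$$
\operatorname{iso}(y)=\arg\min_{g\in\mathbb R^P}\ \sum_i (y_i-g_i)^2\qquad\text{s.t. } g_i\le g_j\text{ whenever } i\preceq j .
$$

In applications, a prediction is needed before the label is known. If an adversary chooses the items and their order of arrival, no learner can compete with the fit in hindsight [11]. Kotłowski, Koolen and Malek [12] therefore let the adversary choose the data but shuffled the arrivals. Regret is then controlled by the *leave-one-out excess*, the extra loss incurred by predicting each of $n$ labels from the other $n-1$. Their work leaves the following question.

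> *Can a learner attain the optimal rate just by calling isotonic regression, so that the same method works on partial orders?*

On a total order, the optimal excess per item is of order $n^{-2/3}$. It is attained in [12], up to logarithms, by converting the exponential-weights algorithm of [11]. The efficiency of that algorithm depends on the order being total. Chaining [7] avoids the logarithms, but we know of no efficient implementation for this class.

The predictors that do extend to partial orders insert a guess for the missing label and refit. Venn–Abers prediction [17] is an example. Their general guarantee is only $\tilde O(n^{-1/2})$, and standard members of the family do no better [12]. As a remedy, [12] proposed the *Heavy-γ* rule, which inserts a fixed guess $\gamma$ with weight $\Theta(n^{1/3})$, and conjectured the rate $\tilde O(n^{-2/3})$. To our knowledge this has remained open. More recent work on random-order learning, such as [15], gives small-loss bounds for other problems.

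A related setting appears in the paper of Guo, Su, Wu and Xu [8] on eliciting rankings from authors, which extends [16]. There an author with true scores $R$ receives utility $\mathbb E\sum_i\varphi(\operatorname{iso}(R+z)_i)$, where $z$ is exchangeable noise and $\varphi$ is an unknown convex function. We follow them in seeking guarantees for all hinge functions $(u-\theta)_+$ and hence for all $\varphi$ together. They also handle overlapping rankings by partitioning the items into blocks that are completely ranked. Our chains resemble these blocks, and they appear only in the analysis.

**Main Result 1.** *The Heavy-γ conjecture is true, and it extends to partial orders of bounded width. For $0<\gamma<1$, the worst-case excess per item on a total order is $\Theta(n^{-2/3}\log^{3/2}n)$.*

Section 3 gives the formal statements. Since the logarithms are real, exact optimality requires a different rule. We add bounded noise to the labels before fitting. The expected utility gain of an author in [8] then bounds the excess of our rule from above. At a smaller noise level, it also bounds the excess of every rule from below.

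**Main Result 2.** *On every finite partial order, isotonic regression on randomized labels has leave-one-out excess at most $81$ times the minimax value for square loss. The same predictions are optimal up to constants for a whole class of other losses.*

This result is in Section 4.1. Its ingredients have a history. The noise is Warner's randomized response [18], and related perturbations are used in online learning [1, 2]. We measure stability by a covariance, as in [5], and for square loss our bound is an offset Rademacher complexity [14]. Guarantees for all proper losses at once are studied in [10], and Rademacher bounds on leave-one-out classification error appear in [4].

A partition into chains turns this comparison into an explicit rate, stated in Section 4.2.

**Main Result 3.** *The minimax regret over partial orders of width $w$ is $\Theta(w^{2/3}T^{1/3})$, and it is attained with one isotonic regression per round.*

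Even for $w=1$, this improves on the efficient algorithms of [11, 12] in the random-order model. It removes their logarithmic factors and takes linear time per round.

## 2 Problem Formulation

Let $P$ be a partial order on $n$ items with labels $y\in[0,1]^P$, and write $f=\operatorname{iso}(y)$. An *up-set* is a set $U\subseteq P$ that contains every item above any of its members. The letter $U$ always denotes an up-set, and $v(U)=\sum_{i\in U}v_i$. The *width* $w$ is the largest number of pairwise incomparable items. By Dilworth's theorem [3], $P$ can be partitioned into $w$ chains.

**Losses.** A finite measure $\nu$ on $(0,1)$ defines a convex function and its Bregman loss,

$$
\varphi_\nu(u)=\int (u-\theta)_+\,\nu(d\theta),\qquad
\ell_\nu(y,p)=\int\big[(y-\theta)_+-(y-\theta)\mathbf 1\{p>\theta\}\big]\,\nu(d\theta).
$$

This is the usual mixture representation of proper losses [6]. Density $2$ gives the square loss. A unit mass at $\theta$ gives a cost-weighted classification loss, which we indicate by the subscript $\theta$.

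The next lemma is classical. It implies that $f$ is the best isotonic predictor for all these losses [9].

**Lemma 1.** *Let $g$ be the isotonic regression of $v\in\mathbb R^P$ with weights $a_i>0$, and let $\theta\in\mathbb R$.*

1. *For every up-set, $\sum_{i\in U}a_i(v_i-g_i)\le0$. Equality holds for $U=\{g>\theta\}$.*
2. *$\max_U\sum_{i\in U}a_i(v_i-\theta)=\sum_i a_i(g_i-\theta)_+$, and $\{g>\theta\}$ is the smallest maximizer.*

*Proof.* The vector $g+\eta\mathbf 1_U$ is isotonic for $\eta>0$, and also for small $\eta<0$ when $U=\{g>\theta\}$. First-order optimality gives part 1. Hence $\sum_Ua_i(v_i-\theta)\le\sum_Ua_i(g_i-\theta)\le\sum_ia_i(g_i-\theta)_+$. Both steps are equalities for $\{g>\theta\}$, and the second is strict if $U$ omits an item of that set. ∎

**Leave-one-out excess.** A *rule* produces a possibly random prediction $p_i\in[0,1]$ from $P$, $i$ and the labels other than $y_i$. Its total excess is

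$$
\mathcal E_\nu=\sum_i\big[\ell_\nu(y_i,p_i)-\ell_\nu(y_i,f_i)\big]=\int r_\theta\,\nu(d\theta),
$$

where

$$
r_\theta=\sum_i(y_i-\theta)\big(\mathbf 1\{f_i>\theta\}-\mathbf 1\{p_i>\theta\}\big).
$$

The quantity studied in [12] is $\mathcal E_\nu/n$ for square loss. The minimax value is $V_\nu(P)=\inf_{\text{rules}}\sup_y\mathbb E\,\mathcal E_\nu$.

**Regret.** An adversary fixes a labeled partial order on $T$ items, which arrive in uniformly random order. In round $t$, the learner sees the order $P_t$ induced on the first $t$ items. It predicts the newest label and then observes it. Its regret is its expected total loss minus the loss $L^*$ of the best isotonic function.

**Lemma 2** ([12])**.** *Applying a rule to $P_t$ in each round gives regret at most $\sum_{t\le T}\mathbb E\,\mathcal E_\nu(P_t)/t$.*

*Proof.* Given the set of the first $t$ items, the newest is uniform among them. The expected loss in round $t$ is therefore $\mathbb E[L^*(P_t)+\mathcal E_\nu(P_t)]/t$. Restricting the global optimum to $P_t$ shows that $\mathbb EL^*(P_t)\le tL^*/T$. ∎

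## 3 The Heavy-γ Rule

> **Rule 1 (Heavy-γ [12]).** Parameters: $\gamma\in[0,1]$ and $c\ge1$.
> 1. Give item $i$ label $\gamma$ and weight $c$. Give every other item its own label and weight $1$.
> 2. Return the value at $i$ of the weighted isotonic regression.

### 3.1 Optimality up to Logarithms

**Theorem 1.** *Let $P$ have $n$ items and width $w$, and put $\kappa=1+\ln c+\sqrt{2n\ln c/c}$. For all labels and every $\nu$ with density at most $b$, Rule 1 satisfies*

$$
\mathcal E_\nu\le b\Big(\frac{wc}{2}+16\sqrt{\frac{wn}{c}}+4w\kappa(1+\ln n)\Big).
$$

*For square loss and $c=\Theta(n^{1/3})$, the excess per item is thus $O(w\,n^{-2/3}\log^{3/2}n)$, and the regret is $O(w\,T^{1/3}\log^{3/2}T)$.*

The case $w=1$ is the conjecture. The proof, in Appendix A, works one threshold at a time.

At threshold $\theta$, each item has a margin by which the data place it above $\theta$. The heavy guess overrides margins of size up to $c|\theta-\gamma|$, which costs at most that amount per chain. Withholding an item's label matters only if its margin is within $1$ of this cutoff. That can persist over a long range of thresholds only for items close to a jump of $f$, and we show that few jumps are relevant.

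### 3.2 The Logarithms Are Necessary

**Proposition 1.** *Fix $\gamma\in(0,1)$ and let $c=\Theta(n^{1/3})$. On a chain of $n$ items there are labels for which Rule 1 has square-loss excess $\Omega(n^{1/3}\log^{3/2}n)$.*

The construction is in Appendix B. It uses the fact that the cutoff is known in advance, and arranges for long runs of items to sit exactly on it.

## 4 Restoring Optimality via Randomization

> **Rule 2 (Isotonic regression on randomized labels).**
> 1. Independently for each $j\ne i$, draw $z_j\in\{-\frac12,\frac32\}$ with $\Pr[z_j=\frac32]=\frac14+\frac{y_j}2$, so that $\mathbb Ez_j=y_j$.
> 2. Draw $z_i$ uniformly from $\{-\frac12,\frac32\}$.
> 3. Return $\operatorname{iso}(z)_i$, clipped to $[0,1]$.

The rule has no parameter to tune and does not depend on the loss. For square loss, averaging several independent runs can only lower its expected excess.

### 4.1 Simultaneous Guarantees on Every Partial Order

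Let $\varepsilon$ be a vector of independent uniform signs. For isotonic $g$, define

$$
J_\nu(g,\sigma)=\mathbb E\sum_i\varphi_\nu\big(\operatorname{iso}(g+\sigma\varepsilon)_i\big)-\sum_i\varphi_\nu(g_i).
$$

On a chain, this is what a truthful author in [8] with utility $\varphi_\nu$ gains from review noise $\sigma\varepsilon$. We have $J_\nu=\int J_\theta\,\nu(d\theta)$, and Lemma 1 gives

$$
J_\theta(g,\sigma)=\mathbb E\max_U\sum_{i\in U}(g_i+\sigma\varepsilon_i-\theta)-\sum_i(g_i-\theta)_+ .\tag{1}
$$

Taking $U=\{g>\theta\}$ shows that $J_\theta\ge0$.

**Theorem 2.** *For every finite partial order $P$ and every $\nu$:*

1. *Rule 2 satisfies $\mathbb E\,\mathcal E_\nu\le J_\nu(f,4)$ for all labels.*
2. *$V_\nu(P)\ge J_\nu(g,\sigma)$ for every isotonic $g$ with values in $[\sigma,1-\sigma]$.*

An affine change of scale connects the two bounds.

**Corollary 1.** *On every finite partial order and for all labels, Rule 2 has the following guarantees simultaneously.*

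1. *If $\nu$ has density between $a>0$ and $b$, then $\mathbb E\,\mathcal E_\nu\le81\,(b/a)\,V_\nu(P)$. For square loss the factor is $81$.*
2. *For every $\theta\in(0,1)$, $\mathbb E\,\mathcal E_\theta\le4V_\theta(P)/\min\{\theta,1-\theta\}$.*
3. *For every $\nu$ of total mass $1$, $\mathbb E\,\mathcal E_\nu\le8V_{1/2}(P)$.*

Both statements are proved in Appendix C.

### 4.2 Explicit Rates via Partitioning

The maximum in (1) can only grow if each block of a partition chooses its own up-set. It is therefore enough to bound $J$ on chains.

**Theorem 3.** *For every partition of $P$ into chains $C_1,\dots,C_K$ and every $\nu$ with density at most $b$, Rule 2 satisfies*

$$
\mathbb E\,\mathcal E_\nu\le20\,b\sum_{k=1}^K|C_k|^{1/3}.
$$

*Its square-loss regret on any order of width $w$ is at most $120\,w^{2/3}T^{1/3}$. Conversely, for $1\le w\le T$, every learner has regret at least $w^{2/3}T^{1/3}/100$ on some labeled order of width $w$.*

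The proof is in Appendix D. The rule obtains the bound of the best partition without computing one and without knowing $w$ or $T$.

## 5 Conclusion and Additional Discussion

Heavy-γ has the conjectured rate, with a logarithmic factor that we have determined exactly. Randomizing the labels removes this factor and gives a rule that is optimal up to a constant on each partial order. We end with an extension and two limitations.

**Other Shape Constraints.** For square loss, the argument needs little more than convexity. It therefore also covers Lipschitz, convex and bounded-variation regression. The proof is in Appendix E.

**Proposition 2.** *Let $\mathcal F\subseteq[0,1]^n$ be closed and convex and contain the constant vector $\frac12$. Replace $\operatorname{iso}$ in Rule 2 by projection onto $\mathcal F$. The expected square-loss excess over the best element of $\mathcal F$ is at most $81$ times its minimax value.*

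**Regret on a Given Order.** Our optimality result for each individual order concerns the leave-one-out excess. For cumulative regret, we prove optimality in the worst case over orders of a given width. We make no claim about adversarial arrival orders.

**Unbounded Losses.** The logarithmic loss corresponds to an infinite measure $\nu$ and is not covered.

## A Proof of Theorem 1

For any set $A$, write $s_\theta(A)=\sum_{j\in A}(y_j-\theta)$. Define the *margin* of item $i$ and its shifted version by

$$
m_i(\theta)=\max_{U\ni i}s_\theta(U)-\max_{U\not\ni i}s_\theta(U),\qquad h_i(\theta)=m_i(\theta)-c(\theta-\gamma).
$$

Rule 1 replaces the term $y_i-\theta$ in the first maximum by $c(\gamma-\theta)$. Part 2 of Lemma 1 therefore gives

$$
f_i>\theta\iff m_i(\theta)>0,\qquad\qquad p_i>\theta\iff h_i(\theta)>y_i-\theta.\tag{2}
$$

**Lemma 3.** *The function $m_i$ is continuous and piecewise linear, with slope at most $-1$. For $\theta<f_i$, its slope is at most $-\#\{j\preceq i:f_j>\theta\}$.*

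*Proof.* Both maxima are continuous and piecewise linear in $\theta$. Let $U^+\ni i$ and $U^-\not\ni i$ attain them. We have

$$
s_\theta(U^+\cup U^-)+s_\theta(U^+\cap U^-)=s_\theta(U^+)+s_\theta(U^-).
$$

The union contains $i$ and the intersection omits it, so the intersection also attains the second maximum. We may thus take $U^-\subset U^+$. Outside finitely many $\theta$, the slope is $-|U^+\setminus U^-|\le-1$.

If $f_i>\theta$, take $U^+=\{f>\theta\}$. The up-set $U^-$ omits every $j\preceq i$, which gives the second claim. ∎

**Lemma 4.** *For $M\ge0$, the set $D=\{i:0<m_i(\theta)\le M\}$ satisfies*

$$
0\le\sum_{i\in D}(f_i-\theta)\le s_\theta(D)\le wM .
$$

*Proof.* Let $U^*=\{f>\theta\}$, and call a set *removable* if it equals $U^*\setminus U$ for an up-set $U\subseteq U^*$. By part 1 of Lemma 1, a removable set $A$ satisfies $s_\theta(A)\ge\sum_{i\in A}(f_i-\theta)\ge0$. Removable sets are closed under union and intersection. Hence $s_\theta$ is subadditive on them.

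For $i\in D$, let $U_i\subseteq U^*$ be a best up-set omitting $i$, as in Lemma 3, and put $D_i=U^*\setminus U_i$. Then $s_\theta(D_i)=m_i(\theta)\le M$. Each $j\in D_i$ is omitted by $U_i$, so $0<m_j(\theta)\le M$. Thus $D_i\subseteq D$. Moreover, $D_i$ contains every $j\in D$ with $j\preceq i$.

Partition $P$ into $w$ chains, and take the top item of $D$ in each chain that meets $D$. The corresponding sets $D_i$ have union $D$. So $D$ is removable and $s_\theta(D)\le wM$. ∎

Reversing the order and replacing $y,\gamma,\theta$ by $1-y,1-\gamma,1-\theta$ changes the sign of every margin. It preserves $r_\theta$ outside finitely many thresholds, which we ignore. Lemma 4 therefore has a mirror image for negative margins, and it suffices to treat $\theta>\gamma$.

*Proof of Theorem 1.* For $\theta>\gamma$, (2) gives

$$
r_\theta=s_\theta\big(\{i:0<m_i\le c(\theta-\gamma)\}\big)+\sum_i(y_i-\theta)\big(\mathbf 1\{h_i>0\}-\mathbf 1\{h_i>y_i-\theta\}\big).\tag{3}
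$$

By Lemma 4, the first term lies in $[0,wc(\theta-\gamma)]$. The $i$th summand of the second term lies between $0$ and $\mathbf 1\{|h_i(\theta)|\le1\}$. In particular $r_\theta\ge0$, so $\mathcal E_\nu\le b\int_0^1r_\theta\,d\theta$.

The first terms, taken over both sides of $\gamma$, integrate to at most $wc/2$. It remains to integrate $N(\theta)=\#\{i:|h_i(\theta)|\le1\}$.

*Thresholds in $(\gamma,\gamma+2/c)$.* Here $|h_i|\le1$ implies $-1\le m_i\le3$. By Lemma 4 and its mirror image, the values $|f_i-\theta|$ of these items sum to at most $4w$. So for any $\delta>0$,

$$
N(\theta)\le\#\{i:|f_i-\theta|\le\delta\}+4w/\delta .
$$

The integral over this range is at most $2\delta n+8w/(c\delta)$. With $\delta=2\sqrt{w/(cn)}$, this equals $8\sqrt{wn/c}$.

*Thresholds in $[\gamma+2/c,1]$.* Let $I_i$ be the set of thresholds in this range with $|h_i|\le1$. It is a closed interval by Lemma 3. Discard the items for which it is empty. For the others, put $\theta_i=\max I_i$ and $u_i=\theta_i-\gamma\in[2/c,1]$. Then

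$$
m_i(\theta_i)\ge cu_i-1\ge cu_i/2>0,\tag{4}
$$

so $f_i>\theta_i$.

Fix one chain $C$ of a partition into $w$ chains. For a remaining item $i\in C$, let

$$
d_i=\#\{j\in C:j\preceq i,\ f_j>\theta_i\}\ge1,
$$

where $j$ ranges over the whole chain. By Lemma 3, $h_i$ has slope at most $-d_i$ on $I_i$. Hence $|I_i|\le2/d_i$.

We claim that for each integer $L\ge1$, at most $\kappa L$ items of $C$ have $d_i\le L$. Among these items, let $i_1$ be the lowest. Let $i_{k+1}$ be the lowest that is at least $L$ positions above $i_k$ in $C$. If this selects $q+1$ items, there are at most $(q+1)L$ items in all. We write $\tau_k=\theta_{i_k}$ and $v_k=u_{i_k}$.

The segment of $C$ from $i_k$ to $i_{k+1}$ has more than $L$ items, while $d_{i_{k+1}}\le L$. Therefore $\tau_k<f_{i_k}\le\tau_{k+1}$, and the up-set $\{f>\tau_{k+1}\}$ omits $i_k$. Let $n_k=\#\{j\in P:\tau_k<f_j\le\tau_{k+1}\}$, so that $\sum_kn_k\le n$. By (4) and Lemma 1,

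$$
\frac{cv_k}{2}\le m_{i_k}(\tau_k)\le\sum_{j:\ \tau_k<f_j\le\tau_{k+1}}(f_j-\tau_k)\le n_k(v_{k+1}-v_k).
$$

Using $\ln(1+x)\ge x/(1+x)$ and then the Cauchy–Schwarz inequality,

$$
\ln c\ \ge\ \ln\frac{v_{q+1}}{v_1}\ \ge\ \sum_{k=1}^q\frac{c}{2n_k+c}\ \ge\ \frac{cq^2}{2n+cq}.
$$

Thus $q\le\ln c+\sqrt{2n\ln c/c}=\kappa-1$, which proves the claim.

By the claim, the $j$th smallest value of $d_i$ on $C$ is at least $j/\kappa$. Hence $\sum_{i\in C}|I_i|\le2\kappa(1+\ln n)$. Summing over the chains, the integral of $N$ over this range is at most $2w\kappa(1+\ln n)$.

Doubling the two estimates accounts for $\theta<\gamma$ and gives the stated bound. The regret bound follows from Lemma 2. ∎

## B Proof of Proposition 1

Let $n$ be large, $a=\min\{\gamma,1-\gamma\}/3$ and $s=\lceil c\rceil$. Choose an integer $B\equiv s\pmod 2$ within $2$ of $\sqrt{cn/\ln c}$. Put

$$
u_k=c^{-1/2}(1+2c/B)^{k-1},\qquad\theta_k=\gamma+u_k,\qquad k=1,\dots,K,
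$$

where $K$ is the largest index with $u_K\le a$. Since $c/B\to0$,

$$
K=\big(\tfrac14+o(1)\big)\frac{B\ln c}{c}=\Theta\big(n^{1/3}\sqrt{\log n}\big),\qquad KB\le n .
$$

The chain begins with $K$ blocks of length $B$, and all later items have label $1$. Block $k$ starts with $s$ labels equal to $\theta_k+cu_k/s$. It continues with pairs $(\theta_k+a,\theta_k-a)$. All labels lie in $[0,1]$.

The mean of block $k$ is $\mu_k=\theta_k+cu_k/B$, and every prefix of the block has mean at least $\mu_k$. Also $\theta_{k+1}-\mu_k=cu_k/B\ge\sqrt c/B$. The block means therefore increase, and $f=\mu_k$ on block $k$.

For $\theta\in(\theta_k-\sqrt c/B,\theta_k]$, the set $\{f>\theta\}$ starts at block $k$. For an item $i$ of that block, $m_i(\theta)$ is then the least sum of $y_j-\theta$ over an interval that starts with the block and ends at or after $i$.

Let $i$ be the first member of a pair that ends at position $d\ge B/\sqrt c$ of block $k$. At $\theta=\theta_k$ the least sum is $cu_k$, attained at position $d$. Thus $h_i(\theta_k)=0$.

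Now take $0<\theta_k-\theta<a/(c+d)$. These thresholds exceed $\gamma$ and lie in the range just described. Using Lemma 3 and the interval ending at position $d$,

$$
0<h_i(\theta)\le(c+d)(\theta_k-\theta)<a<y_i-\theta .
$$

So the $i$th summand in (3) is at least $a$ on an interval of length $a/(c+d)$. All other terms of (3) and of its mirror image are nonnegative. Since $B/\sqrt c\ge s$ for large $n$, the square-loss excess is at least

$$
2K\sum_{\substack{B/\sqrt c\le d\le B\\ d\equiv s\ (\mathrm{mod}\ 2)}}\frac{a^2}{c+d}=\Omega(K\log c)=\Omega\big(n^{1/3}\log^{3/2}n\big).\qquad∎
$$

## C Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2, part 1.* Fix $\theta\in(0,1)$. Clipping does not affect whether a prediction exceeds $\theta$.

For the analysis, draw every coordinate of $z$ as in step 1 of Rule 2, so that $\pi_i=\Pr[z_i=\frac32]\in[\frac14,\frac34]$. Put

$$
\xi=z-y,\qquad\hat U=\{\operatorname{iso}(z)>\theta\},\qquad U^*=\{f>\theta\},
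$$

$$
\delta_i=\Pr\big[i\in\hat U\mid z_i=\tfrac32\big]-\Pr\big[i\in\hat U\mid z_i=-\tfrac12\big].
$$

Raising $z_i$ raises the value of exactly those up-sets that contain $i$. So $\delta_i\ge0$ by Lemma 1.

When predicting at $i$, Rule 2 differs from this experiment only in drawing $z_i$ uniformly. Therefore

$$
\Pr[i\in\hat U]-\Pr[p_i>\theta]=(\pi_i-\tfrac12)\delta_i .
$$

A direct calculation also gives

$$
\mathbb E\big[\xi_i\mathbf 1\{i\in\hat U\}\big]=2\pi_i(1-\pi_i)\delta_i\ge\tfrac38\delta_i .
$$

Let $A=s_\theta(U^*)-s_\theta(\hat U)$ and $S=\xi(\hat U)-\xi(U^*)$. Since $|y_i-\theta|\,|\pi_i-\frac12|\le\frac14$ and $\mathbb E\,\xi(U^*)=0$,

$$
\mathbb E\,r_\theta=\mathbb EA+\sum_i(y_i-\theta)(\pi_i-\tfrac12)\delta_i\le\mathbb E\big[A+\tfrac23S\big].
$$

The set $\hat U$ maximizes $s_\theta(U)+\xi(U)$, so $A\le S$. Hence $A+\frac23S\le\frac83S-A$. By Lemma 1, $s_\theta(U)\le\sum_{i\in U}(f_i-\theta)$, with equality at $U^*$. It follows that

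$$
\mathbb E\,r_\theta\le\mathbb E\max_U\sum_{i\in U}\big(f_i+\tfrac83\xi_i-\theta\big)-\sum_i(f_i-\theta)_+ .
$$

The variables $\frac83\xi_i$ are independent, have mean zero and lie in $[-4,4]$. The maximum is convex in each of them. Replacing them one at a time by $4\varepsilon_i$ can therefore only increase its expectation. By (1), $\mathbb E\,r_\theta\le J_\theta(f,4)$, and we integrate against $\nu$. ∎

*Proof of Theorem 2, part 2.* Draw the labels as $y=g+\sigma\varepsilon$. Under any rule, $p_i$ is independent of $y_i$. Hence

$$
\mathbb E\big[(y_i-\theta)\mathbf 1\{p_i>\theta\}\big]=(g_i-\theta)\Pr[p_i>\theta]\le(g_i-\theta)_+ .
$$

By Lemma 1, $\sum_i(y_i-\theta)\mathbf 1\{f_i>\theta\}=\max_Us_\theta(U)$. So $\mathbb E\,r_\theta\ge J_\theta(g,\sigma)$. Integrating against $\nu$ shows that some labeling has expected excess at least $J_\nu(g,\sigma)$. ∎

*Proof of Corollary 1.* Let $g=(f+4)/9$, which takes values in $[\frac49,\frac59]$. By (1), $J_\theta(f,4)=9J_{(\theta+4)/9}(g,\frac49)$. Since $J_\theta\ge0$,

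$$
J_\nu(f,4)\le b\int_0^1J_\theta(f,4)\,d\theta=81b\int_{4/9}^{5/9}J_\tau(g,\tfrac49)\,d\tau\le\frac{81b}{a}J_\nu(g,\tfrac49).
$$

With Theorem 2, this proves part 1.

Now let $\rho=\mathbb E\max_U\varepsilon(U)$. By (1), $J_\theta(f,4)\le4\rho$ for every $\theta$. Taking $g\equiv\theta$ and $\sigma=\min\{\theta,1-\theta\}$ in Theorem 2 gives $V_\theta(P)\ge\sigma\rho$. Parts 2 and 3 follow. ∎

## D Proof of Theorem 3

*One chain.* Let $P$ be a chain of length $s$, and fix $\theta$ and $\delta>0$. With $U^*=\{f>\theta\}$, formula (1) reads

$$
J_\theta(f,4)=\mathbb E\max_U\Big[4\big(\varepsilon(U)-\varepsilon(U^*)\big)-\sum_{i\in U\triangle U^*}|f_i-\theta|\Big].
$$

The set $U\triangle U^*$ is an interval extending to one side of the boundary of $U^*$. We bound the maximum by the sum of the two one-sided maxima, both of which are nonnegative.

On one side, $|f_i-\theta|$ is nondecreasing as we move outward. Suppose $N$ items on that side have $|f_i-\theta|\le\delta$. For a simple random walk $S_j$, the side contributes at most

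$$
4\,\mathbb E\max_{j\le N}S_j+\mathbb E\sup_{j\ge0}(4S_j-\delta j)\le4\sqrt N+8/\delta .
$$

The first estimate follows from the reflection principle, which gives $\mathbb E\max_{j\le N}S_j\le\mathbb E|S_N|$. For the second, $\exp\{\frac\delta8(4S_j-\delta j)\}$ is a supermartingale. So the supremum exceeds $x$ with probability at most $e^{-\delta x/8}$.

Let $N_\theta=\#\{i:|f_i-\theta|\le\delta\}$, so that $\int N_\theta\,d\theta\le2\delta s$. Adding the two sides and applying Jensen's inequality,

$$
\int_0^1J_\theta(f,4)\,d\theta\le\int_0^1\Big(4\sqrt{2N_\theta}+\frac{16}\delta\Big)d\theta\le8\sqrt{\delta s}+\frac{16}{\delta}.
$$

For $\delta=2s^{-1/3}$, this is at most $20s^{1/3}$.

*General orders.* An up-set of $P$ meets each chain in an up-set of that chain, and $f$ is isotonic on each chain. By (1), $J_\theta$ on $P$ is at most the sum of its values on $C_1,\dots,C_K$. Theorem 2 now gives the first claim.

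Each $P_t$ splits into at most $w$ chains. By concavity of $x^{1/3}$, its expected square-loss excess is at most $40w^{2/3}t^{1/3}$. Lemma 2 and $\sum_{t\le T}t^{-2/3}\le3T^{1/3}$ give the regret bound.

*Lower bound.* We use the standard staircase construction, as in [11], on $w$ mutually incomparable chains. Let $B=\lfloor(T/w)^{1/3}\rfloor$ and give each chain at least $B^3$ items. Divide the first $B^3$ items of each chain into $B$ blocks of length $B^2$. Set $g=\frac14+\frac{2k-1}{4B}$ on block $k$, and $g=\frac34$ on the remaining items. Draw the labels as $y=g+\varepsilon/4$.

Each label is independent of the past, so no learner has smaller expected loss than $g$. In hindsight, shift $g$ on each block by $\eta=1/(8B)$ in the direction of the block's sum of signs. The result is isotonic. Hölder's inequality and $\mathbb ES_m^4\le3m^2$ give $\mathbb E|S_{B^2}|\ge B/\sqrt3$. The expected saving per block is thus at least

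$$
\frac\eta2\cdot\frac B{\sqrt3}-\eta^2B^2=\frac1{16\sqrt3}-\frac1{64}>\frac1{50}.
$$

Some labeling therefore forces regret at least $wB/50\ge w^{2/3}T^{1/3}/100$. ∎

## E Proof of Proposition 2

Draw $z$ and $\xi$ as in Appendix C. Let $f$ and $\hat g$ be the projections of $y$ and $z$ onto $\mathcal F$. Projection is a monotone operator, so $\hat g_i$ is nondecreasing in $z_i$. Let $\delta_i\ge0$ be the expected change in $\hat g_i$ when $z_i$ moves from $-\frac12$ to $\frac32$. As before, $\mathbb E[\xi_i\hat g_i]\ge\frac38\delta_i$.

Square loss is $2$-Lipschitz on $[0,1]$. Drawing $z_i$ uniformly therefore raises the expected loss at $i$ by at most $\delta_i/2$. The expected excess is thus at most $\mathbb E[A+\frac43S]$, where

$$
A=\|\hat g-y\|^2-\|f-y\|^2,\qquad S=\langle\xi,\hat g-f\rangle .
$$

Optimality of the two projections gives $\|\hat g-f\|^2\le A\le2S$. Hence $A+\frac43S\le\frac{16}3S-\|\hat g-f\|^2$. We take the maximum over $\mathcal F$ and replace $\frac{16}3\xi$ by $8\varepsilon$, using convexity as before. This bounds the expected excess by

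$$
G=\mathbb E\max_{g\in\mathcal F}\big[8\langle\varepsilon,g-f\rangle-\|g-f\|^2\big].
$$

For the lower bound, the map $g\mapsto g'=(g+4)/9$ sends $\mathcal F$ into itself, because $g'$ is a convex combination of $g$ and the constant $\frac12$. Draw the labels $y'=f'+\frac49\varepsilon\in[0,1]^n$. No rule has smaller expected loss than $f'$, and for every $g\in\mathcal F$,

$$
\|y'-f'\|^2-\|y'-g'\|^2=\tfrac1{81}\big[8\langle\varepsilon,g-f\rangle-\|g-f\|^2\big].
$$

The minimax excess is therefore at least $G/81$. ∎
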